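\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}

\begin{document}

\title[Sharp convergence to a receding wave]{Sharp convergence to a receding wave, and its failure, in a monostable free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $u_t=du_{xx}+f(u)$ on $[g(t),\infty)$, where $f$ is monostable and $u=\delta>1$, $g'=-\frac d\delta u_x$ at $x=g(t)$. Cao, Du and Ni proved that if $\inf u_0>0$, then $g'(t)$ tends to the speed $c(\delta)$ of a receding semi-wave. We show that $g(t)-c(\delta)t$ converges exponentially fast, and we find the optimal exponent. We then determine how far the hypothesis $\inf u_0>0$ can be relaxed. Let $\kappa=-\delta^{-1}\int_0^\delta f(s)s^{-1}ds$. Convergence to the semi-wave holds for all admissible $u_0\ge0$ if and only if $\kappa\le0$. When $\kappa>0$, there are fronts whose speed grows like $e^{\kappa t}$. In that case, under mild regularity assumptions, an initial tail $\omega$ forces convergence if and only if $\int^\infty y^{1+f'(0)/\kappa}\omega(y)\,dy=\infty$.
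\end{abstract}

\maketitle

\section{Introduction and basic results}

The standard model for an invading population is
\begin{equation}\label{RD}
U_t=dU_{xx}+f(U),\quad t>0,\ x\in\R,
\end{equation}
with a monostable growth term:
\[
(\mathbf{f_m}):\ \begin{cases} f\in C^1,\quad f>0 \text{ in }(0,1),\quad f<0\text{ in }(1,\infty),\\ f(0)=f(1)=0,\quad f'(0)>0>f'(1).\end{cases}
\]
By Aronson and Weinberger \cite{AW}, there is $c_0>0$ such that \eqref{RD} has a decreasing traveling front from $1$ to $0$ exactly for the speeds in $[c_0,\infty)$. Moreover, every solution with $0\le U(0,\cdot)\le1$ and $U(0,\cdot)\not\equiv0$ satisfies
\begin{equation}\label{spread}
\lim_{t\to\infty}\inf_{|x|\le c't}U(t,x)=1\quad\text{for } 0\le c'<c_0 .
\end{equation}

Du and Lin \cite{DuLin} gave the population a definite range by adding a Stefan condition. For their model, Du, Matsuzawa and Zhou \cite{DMZ} proved that a spreading front stays at an asymptotically constant distance from the front of a semi-wave. Du \cite{Du} later proposed a condition which keeps the density at the edge of the range at a preferred level $\delta$, and obtained the same sharp estimate for $\delta<1$. For $\delta>1$ a bounded range shrinks to a point \cite{DLNS}. A semi-infinite range leads to the problem
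\begin{equation}\label{P}
\begin{cases}
u_t-du_{xx}=f(u), & t>0,\ x>g(t),\\
u(t,g(t))=\delta,\quad g'(t)=-\dfrac d\delta u_x(t,g(t)), & t>0,\\
g(0)=g_0,\quad u(0,x)=u_0(x), & x\ge g_0 .
\end{cases}
\end{equation}
Throughout this paper $(\mathbf{f_m})$ holds, $\delta>1$, and $u_0$ belongs to
\[
\mathcal X_0(g_0):=\{\phi\in C^2([g_0,\infty)):\ \|\phi\|_{C^2}<\infty,\ \phi\ge0,\ \phi(g_0)=\delta\}.
\]
Our starting point is the following result of Cao, Du and Ni.

\begin{thmA}[\cite{CDN}]
There is a unique pair $(c,q)=(c(\delta),q^*)$ with
\[
dq''+cq'+f(q)=0,\ \ q'<0 \text{ on }[0,\infty),\quad q(0)=\delta,\ \ q'(0)=-\tfrac{c\delta}d,\ \ q(\infty)=1,
\]
and $c(\delta)>0$. If $u_0\in\mathcal X_0(g_0)$ and $\inf u_0>0$, then \eqref{P} has a unique global solution, $g'(t)\to c(\delta)$, and $u(t,g(t)+\cdot)\to q^*$ uniformly as $t\to\infty$.
\end{thmA}

Subsequent work has treated bounded ranges with a controlled end point \cite{CDNZ} and radial solutions in a ball \cite{CCTZ}. Related receding waves are studied numerically and by formal asymptotics in \cite{EMS,WJD}. As far as we know, Theorem A is still the best result for \eqref{P}. It locates the front only up to an error $o(t)$, and it excludes every population whose density tends to zero at infinity. We address both points.

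\begin{theorem}\label{T1}
For every $u_0\in\mathcal X_0(g_0)$, problem \eqref{P} has a unique global classical solution such that $t\mapsto u(t,g(t)+\cdot)$ is continuous from $[0,\infty)$ into $BUC^1([0,\infty))$.
\end{theorem}

Here $BUC^1$ consists of the functions which, together with their derivatives, are bounded and uniformly continuous. The estimate we seek is that, for some $g_*\in\R$, $C>0$ and all $t\ge0$,
\begin{equation}\label{conv}
\begin{aligned}
&|g(t)-c(\delta)t-g_*|+|g'(t)-c(\delta)|\\
&\qquad+\sup_{0\le y\le\sigma t}|u(t,g(t)+y)-q^*(y)|\le Ce^{-\gamma t}.
\end{aligned}
\end{equation}
If $\sigma=\infty$, the supremum is taken over all $y\ge0$. To describe the best $\gamma$, let $\phi_\gamma$ solve the linear initial value problem
\begin{equation}\label{phig}
d\phi''+c(\delta)\phi'+[f'(q^*)+\gamma]\phi=\tfrac d\delta (q^*)',\quad \phi(0)=0,\ \phi'(0)=1,
\end{equation}
and set
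\[
\gamma_*:=\sup\{\gamma\in[0,|f'(1)|]:\ \phi_\gamma>0\text{ in }(0,\infty)\}.
\]
We will see that $\gamma_*>0$, and that $\gamma_*=|f'(1)|$ if $f$ is concave on $[1,\delta]$.

\begin{theorem}\label{T2}
{\rm(i)} If $\liminf_{x\to\infty}u_0(x)>0$, then \eqref{conv} holds with $\sigma=\infty$ for every $\gamma\in(0,\gamma_*)$.

{\rm(ii)} The exponent $\gamma_*$ is optimal. If $\inf u_0>1$, $u_0(g_0+\cdot)\ge q^*$ and $u_0'(g_0)>(q^*)'(0)$, for instance if $u_0\equiv\delta$, then
\[
\lim_{t\to\infty}t^{-1}\ln|g(t)-c(\delta)t-g_*|=-\gamma_* .
\]
\end{theorem}

Whether the positivity assumption can be dropped depends on the sign of
\[
\kappa:=-\frac1\delta\int_0^\delta\frac{f(s)}s\,ds .
\]

\begin{theorem}\label{T3}
{\rm(i)} If $\kappa\le0$, then for every $u_0\in\mathcal X_0(g_0)$, \eqref{conv} holds with some $\gamma,\sigma>0$.

{\rm(ii)} If $\kappa>0$, then every solution satisfies $g'(t)\le Ce^{\kappa t}$. Moreover, there is $k_*>0$ such that $u_0(g_0+y)\le\delta e^{-k_*y}$ for $y\ge0$ implies
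\begin{equation}\label{acc}
\begin{cases}
C^{-1}e^{\kappa t}\le g'(t)\le Ce^{\kappa t}&\text{for } t\ge0,\\
\lim_{t\to\infty}\sup_{y\ge y_0}u(t,g(t)+y)=0&\text{for every } y_0>0 .
\end{cases}
\end{equation}
\end{theorem}

When $\kappa>0$, the hypothesis $\inf u_0>0$ can be replaced by an exact integral test.

\begin{theorem}\label{T4}
Suppose that $\kappa>0$, and that $f(s)=f'(0)s+O(s^{1+\nu})$ as $s\to0$ for some $\nu>0$. Let $\omega>0$ be continuous and nonincreasing on $[0,\infty)$, and put
\[
I(\omega):=\int_0^\infty y^{1+f'(0)/\kappa}\,\omega(y)\,dy .
\]

{\rm(i)} Suppose that $I(\omega)=\infty$ and $\ln\omega(y)=o(y)$ as $y\to\infty$. If $u_0(g_0+y)\ge\omega(y)$ for large $y$, then \eqref{conv} holds for all $\sigma\in(0,\infty)$ and $\gamma\in(0,\gamma_*)$.

{\rm(ii)} Suppose that $I(\omega)<\infty$. Then there are $k_*,\varepsilon>0$ such that \eqref{acc} holds whenever
\[
u_0(g_0+y)\le\max\big\{\delta e^{-k_*y},\ \min\{\varepsilon,\omega(y)\}\big\}\quad\text{for } y\ge0 .
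\]
\end{theorem}

For example, if $f(u)=u(1-u)$, then $\gamma_*=1$ and $\kappa=\delta/2-1$. So all solutions converge to the receding wave if and only if $\delta\le2$. For $\delta>2$, all solutions with $u_0(x)\sim x^{-\alpha}$ converge to it if and only if $\alpha\le2+2/(\delta-2)$. We do not classify the individual solutions when $\kappa>0$ and the tail is thin.

The number $\kappa$ has a simple interpretation, although the proofs do not rely on it. A fast front collects the population in a layer $u\approx\delta e^{-g'y/d}$ of mass $d\delta/g'$. No mass crosses the front, and the per capita growth rate of the layer is $-\kappa$. If $\kappa>0$, the layer becomes thinner and the front faster, unless the tail supplies enough new mass. A similar balance gives the shrinking rate of a ball in \cite{CCTZ}. Note also that $\delta-u$ solves a supercooled Stefan problem with a source, for which $u=0$ is the critical undercooling. Unbounded speeds in a borderline Fisher--Stefan model were observed numerically in \cite{MES}.

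Our comparison tool is the touching method of \cite{CDN}, written in the frame of the front. The improvement of speed bounds in Lemmas \ref{Llow} and \ref{Lup} is adapted from the iteration in that paper. Exponentially decaying barriers go back to Fife and McLeod \cite{FM}, and comparison of slowly decaying tails with the ODE $\zeta'=f(\zeta)$ is used by Hamel and Roques \cite{HR}. The main new ingredients are the boundary layer barriers of Lemma \ref{Llayer}, the treatment of the nonlocal linear equation \eqref{lin}, and the monotone quantity \eqref{H}.

Theorem \ref{T1} is proved in Section 2. Section 3 contains the proofs of Theorems \ref{T2} and \ref{T3}(i), and Section 4 those of Theorems \ref{T4} and \ref{T3}(ii). Two ODE lemmas stated in Subsection 3.2 are proved in Section 5.

\section{Proof of Theorem \ref{T1}}

\subsection{Local existence and uniqueness}

Replacing $x$ by $(x-g_0)/\sqrt d$ changes neither $\kappa$ nor $\gamma_*$, so from now on $d=1$ and $g_0=0$. We write $a=f'(0)$, $c=c(\delta)$ and $q=q^*$. We set $f(s)=as$ for $s<0$, and let $L$ be a Lipschitz constant of $f$ on $(-\infty,\delta+1]$. With
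\[
v(t,y):=u(t,g(t)+y),\qquad \beta(t):=g'(t),
\]
problem \eqref{P} becomes
\begin{equation}\label{V}
v_t=v_{yy}+\beta v_y+f(v)\ \ (y>0),\quad v(t,0)=\delta,\quad \beta(t)=-v_y(t,0)/\delta .
\end{equation}

Let $Y=\{w\in BUC^1([0,\infty)):w(0)=0\}$. The Dirichlet heat semigroup $S(t)$ is strongly continuous on $Y$, and $\|S(t)\|_{L^\infty\to Y}\le C(1+t^{-1/2})$. For $w=v-\delta$, \eqref{V} reads
\[
w(t)=S(t)w(0)+\int_0^tS(t-s)\big[f(\delta+w)-\delta^{-1}w_y(s,0)w_y\big]\,ds .
\]
The bracket defines a map $Y\to L^\infty$ which is Lipschitz on bounded sets. The contraction mapping theorem therefore gives a unique maximal solution $w\in C([0,T_{\max});Y)$. By the $L^p$ and Schauder estimates it is classical for $t>0$. The maximum principle gives $0<v\le M:=\sup u_0$ for $t>0$. If $T_{\max}<\infty$, then $\beta$ is unbounded, since otherwise the singular Gronwall inequality would bound $\|w(t)\|_Y$.

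\subsection{Comparison lemmas}

Let $\ell$ be positive and continuous on $[t_0,t_1]$, or let $\ell\equiv\infty$. Put $\Sigma=\{t_0<t\le t_1,\ 0<y<\ell(t)\}$.

\begin{lemma}\label{Ltouch}
Let $D\in C^{1,2}(\Sigma)$ be bounded below, with $D,D_y\in C(\overline\Sigma)$ and $D(t,0)=0$. Suppose that
\[
D_t\ge D_{yy}+b_1D_y+b_0D+b_2D_y(t,0)\quad\text{in }\Sigma,
\]
where $b_0,b_1$ are bounded and $b_2\ge0$. If $D\ge0$ on $\{t=t_0\}$ and on $\{y=\ell(t)\}$, and $D_y(t_0,0)>0$, then $D\ge0$ in $\Sigma$ and $D_y(t,0)>0$ on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
As long as $D_y(\cdot,0)\ge0$, the last term can be dropped and the maximum principle gives $D\ge0$. At a first zero $\tau$ of $D_y(\cdot,0)$, the strong maximum principle and the Hopf lemma would give $D_y(\tau,0)>0$. So there is no such zero.
\end{proof}

\begin{corollary}\label{Ctouch}
Let $\ell<\infty$, and let $W\in C^{1,2}(\overline\Sigma)$ satisfy $W(t,0)=\delta$ and $W_y\le0$. Set $k(t)=-W_y(t,0)/\delta$ and
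\[
N[W]:=W_t-W_{yy}-kW_y-f(W).
\]
If $N[W]\le0$, $W\le v$ on $\{t=t_0\}\cup\{y=\ell(t)\}$, and $\beta(t_0)<k(t_0)$, then $\beta<k$ on $[t_0,t_1]$. If these three inequalities are reversed, then $\beta>k$ on $[t_0,t_1]$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{Ltouch} to $D=\pm(v-W)$, with $b_1=\beta$ and $b_2=|W_y|/\delta$.
\end{proof}

We next construct barriers for a fast front. Put $E(z)=\delta e^{-z}$, and define $\rho_0,\rho_1,\rho_2$ by $\rho_i(0)=\rho_i'(0)=0$ and
\[
\rho_0''+\rho_0'=-f(E)-\kappa zE,\qquad \rho_1''+\rho_1'=ze^{-z},\qquad \rho_2''+\rho_2'=1 .
\]
Thus $\rho_1=1-(1+z+z^2/2)e^{-z}$ and $\rho_2=z-1+e^{-z}$. By the definition of $\kappa$, the function $f(E)+\kappa zE$ has integral zero over $(0,\infty)$. Hence $\rho_0'+\rho_0=O((1+z)e^{-z})$, and so
\begin{equation}\label{rho}
|\rho_0|\le Cz(1+z)e^{-z},\qquad |\rho_0'|\le C(1+z)^2e^{-z}.
\end{equation}
Given a positive function $k\in C^2([t_0,t_1])$, set
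\begin{equation}\label{W}
\begin{gathered}
\theta:=\kappa-\frac{k'}k,\qquad \ell:=\frac{5\ln k}{2k},\qquad z:=ky,\\
W^\pm:=E(z)+k^{-2}[\rho_0(z)+\delta\theta\rho_1(z)]\mp k^{-3}\rho_2(z).
\end{gathered}
\end{equation}
Then $\ell<1$, $W^\pm(t,0)=\delta$ and $W^\pm_y(t,0)=-k\delta$.

\begin{lemma}\label{Llayer}
For each $\Lambda>0$ there is $k_\Lambda\ge4$ with the following property. If $k\ge k_\Lambda$ and $|\theta|+|\theta'|\le\Lambda$, then for $0\le y\le\ell(t)$:
\begin{enumerate}
\item[(i)] $W^\pm_y\le-\frac k2E(z)$ and $\pm N[W^\pm]\ge0$;
\item[(ii)] $\delta k^{-2}\theta\le W^\pm(t,\ell(t))\le\delta k^{-2}(\theta+2k^{-1/2})$;
\item[(iii)] $W^+\ge\delta e^{-2z}$ if $\theta\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this region $e^z\le k^{5/2}$, so \eqref{rho} gives $W^\pm_y=-kE\,(1+O(k^{-1/2}))$. By construction,
\[
W^\pm_{yy}+kW^\pm_y=-f(E)-(\kappa-\theta)zE\mp k^{-1}.
\]
The functions $\rho_i$ and $z\rho_i'$ are bounded for $i=0,1$, and are at most $z$ for $i=2$. Therefore
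\[
W_t^\pm=-(\kappa-\theta)zE+O(k^{-2}),\qquad f(W^\pm)=f(E)+O(k^{-2}).
\]
Thus $N[W^\pm]=\pm k^{-1}+O(k^{-2})$, which proves (i). Part (ii) follows from
\[
W^\pm(t,\ell)=\delta k^{-5/2}+\delta\theta k^{-2}+O(k^{-3}\ln k).
\]
If $\theta\ge0$, then $W^+\ge E\,(1-Ck^{-1/2}z)$. For large $k$ we have $Ck^{-1/2}z\le z/(1+z)\le1-e^{-z}$, and (iii) follows.
\end{proof}

\begin{corollary}\label{Clayer}
Given a solution $v$, a time $t_0$ and $\Lambda>0$, there is $\hat k\ge k_\Lambda$ with the following property. If $k$ is as in Lemma \ref{Llayer}, $k(t_0)\ge\hat k$, and
\begin{equation}\label{lat}
v(t,\ell(t))\ge\delta k^{-2}(\theta+2k^{-1/2})\quad\text{on }[t_0,t_1],
\end{equation}
then $\beta<k$ on $[t_0,t_1]$.
\end{corollary}

\begin{proof}
By Lemma \ref{Llayer}(i), for $0\le y\le\ell$,
\[
W^-\le\delta-\frac\delta2(1-e^{-z})\le\delta-\frac{\delta k}{2+5\ln k}\,y .
\]
Since $v(t_0,y)\ge\delta-Cy$, we get $W^-(t_0,\cdot)\le v(t_0,\cdot)$ and $\beta(t_0)<k(t_0)$ once $k(t_0)$ is large. Now use Lemma \ref{Llayer}(ii) and Corollary \ref{Ctouch}.
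\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $k=\hat ke^{(|\kappa|+1)t}$. Then $\theta\le-1$, so \eqref{lat} holds and $\beta<k$ on $[0,T_{\max})$.

Suppose that $T_{\max}<\infty$, and choose $n\ge k(T_{\max})$ with $Mn\ge\|u_0'\|_\infty$. On $0\le y\le1/n$, the function $\bar v=\delta+M(2ny-n^2y^2)$ satisfies
\[
-\bar v_{yy}-\beta\bar v_y-f(\bar v)\ge2Mn^2-2Mn\,k(T_{\max})\ge0 .
\]
It dominates $v$ on the parabolic boundary. Hence $v\le\bar v$, and $\beta\ge-2Mn/\delta$. So $\beta$ is bounded, a contradiction.
\end{proof}

If $\kappa>0$, we may instead take the solution of $k'=\kappa k+2k^{1/2}$ with $k(0)=\hat k$. The right side of \eqref{lat} then vanishes, and $(\sqrt k)'=\frac\kappa2\sqrt k+1$. Therefore every solution satisfies
\begin{equation}\label{univ}
\beta(t)\le Ce^{\kappa t}\quad\text{when }\kappa>0 .
\end{equation}

\section{Proof of Theorems \ref{T2} and \ref{T3}(i)}

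\subsection{Basic estimates for $g(t)$ and $u(t,x)$}

\begin{lemma}\label{Lbasic}
{\rm(i)} There is $T^0$ such that $v\le\delta$ and $\beta>0$ for $t\ge T^0$.

{\rm(ii)} If $0\le U\le1$ solves \eqref{RD} and $U(t_0,\cdot)\le u(t_0,\cdot)$ on $[g(t_0),\infty)$, then $U\le u$ for $t\ge t_0$, $x\ge g(t)$.
\end{lemma}

\begin{proof}
The solution of $\zeta'=f(\zeta)$, $\zeta(0)=M$, dominates $v$ until it reaches $\delta$. After that, the constant $\delta$ is a strict upper solution, and the Hopf lemma gives (i). Part (ii) follows from the comparison principle, since $u=\delta>U$ at $x=g(t)$.
\end{proof}

The next lemma bounds the speed by the density ahead of the front, whatever the earlier history. Its barrier imitates the similarity solution of the Stefan problem.

\begin{lemma}\label{Lspeed}
Let $A=\delta\max\{4,2L\}$ and $\eta,\tau\in(0,1]$. If $v\ge\eta$ on $[t_0,t_0+\tau]\times[0,1]$, then $\beta(t_0+\tau)\le\sqrt{A/(\eta\tau)}$.
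\end{lemma}

\begin{proof}
Define
\[
G(z)=\delta e^{-z}+\frac\eta2\int_0^z\Big(\xi+\frac{\xi^2}2\Big)e^{-\xi}d\xi .
\]
Then $G(0)=-G'(0)=\delta$, $G(\infty)=\eta$, and $G''+G'=\frac\eta2(1+z)e^{-z}$. The function $G$ decreases up to the root $Z>0$ of $\frac\eta2(Z+Z^2/2)=\delta$, and increases afterwards. So $G(Z)<\eta$ and $Z\le2\sqrt{\delta/\eta}$. Since $0<G\le1+\delta e^{-z}$, we also have $-f(G)\le L\delta e^{-z}$.

For $s=t-t_0\in(0,\tau]$, put $k=\sqrt{A/(\eta s)}$, $\ell=Z/k\le1$ and $W=G(ky)$. With $z=ky$,
\[
N[W]\le e^{-z}\Big[\frac{\delta z}{2s}+L\delta-\frac A{2s}(1+z)\Big]\le0,\qquad W(t,\ell)<\eta\le v(t,\ell).
\]
On $[0,Z]$ we have $G(z)\le\delta-\varepsilon z$ for some $\varepsilon>0$, and $k\to\infty$ as $s\to0$. Hence $W\le v$ and $\beta<k$ for small $s>0$. Corollary \ref{Ctouch} completes the proof.
\end{proof}

\subsection{Semi-waves and their linearization}

We use the equation
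\begin{equation}\label{ode}
Q''+kQ'+f(Q)=0
\end{equation}
and the following result, in which the sign of the speed is opposite to that in \cite{CDN}.

\begin{thmB}[{\cite[Theorem 3.2]{CDN}}]
For each $k\in\R$, \eqref{ode} has a unique solution $q_k$ on $[0,\infty)$ with $q_k(0)=\delta$, $q_k'<0$ and $q_k(\infty)=1$. It depends continuously on $k$ in $C^2_{\rm loc}\cap L^\infty$. With $h(k):=-q_k'(0)/\delta$, the function $k-h(k)$ is strictly increasing and vanishes at $k=c$, and $q_c=q$.
\end{thmB}

A nonincreasing solution $Q\ge0$ of \eqref{ode} on $[0,\infty)$ with $Q(0)=\delta$ tends to a zero of $f$. So either $Q(\infty)=0$ or $Q=q_k$.

Put $p=-q'>0$ and
\[
\mathcal L\phi:=\phi''+c\phi'+f'(q)\phi+\frac p\delta\,\phi'(0),
\]
so that $(\mathcal L+\gamma)\phi_\gamma=0$. The next two lemmas are proved in Section 5.

\begin{lemma}\label{Leig}
{\rm(i)} We have $\gamma_*>0$. If $f'\le f'(1)$ on $[1,\delta]$, then $\gamma_*=|f'(1)|$.

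{\rm(ii)} Let $0<\gamma<\gamma_*$, $\mu\ge0$ and $\mu^2+c\mu+\gamma<|f'(1)|$. Then there are $\phi\in C^2([0,\infty))$ and $\varepsilon>0$ such that
\[
\phi(0)=0,\quad \phi\ge\varepsilon\min\{y,1\}e^{\mu y},\quad (\mathcal L+\gamma)\phi\le-\varepsilon(\phi+|\phi'|).
\]

{\rm(iii)} Let $\gamma_*<|f'(1)|$ and $\gamma>\gamma_*$. Then there are $y_1>0$ and $\phi\in C^2([0,y_1])$ with $\phi(0)=\phi(y_1)=0$, $\phi'(0)=1$ and $(\mathcal L+\gamma)\phi>0$ on $[0,y_1]$.
\end{lemma}

\begin{lemma}\label{Lwave}
Suppose that $\kappa\le0$.

{\rm(i)} For $k>0$, \eqref{ode} has no nonincreasing solution on $[0,\infty)$ with $Q(0)=\delta$, $Q'(0)\le-k\delta$ and $Q(\infty)=0$.

{\rm(ii)} We have $c<c_0$.

{\rm(iii)} For large $k$, the solution $\psi_k$ of \eqref{ode} with $\psi_k(0)=\delta$, $\psi_k'(0)=-k\delta$ has a first zero $\ell_k=O(k^{-1}\ln k)$, and $\psi_k'\le-k\psi_k/2$ on $[0,\ell_k]$.
\end{lemma}

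\subsection{Convergence to the receding wave}

For $\sigma\in(0,\infty]$ we consider the persistence property
\[
(\mathbf P_\sigma):\qquad \liminf_{t\to\infty}\ \inf_{0\le y\le\sigma t}v(t,y)>0 .
\]

\begin{lemma}\label{Llow}
Every solution satisfies
\[
\liminf_{t\to\infty}\beta(t)\ge c,\qquad \limsup_{t\to\infty}\ \sup_{y\ge0}\,[v(t,y)-q(y)]\le0 .
\]
\end{lemma}

\begin{proof}
Let $\underline k=\liminf\beta\in[0,\infty]$. Fix $k<\underline k$, and $t_0\ge T^0$ with $\beta\ge k$ on $[t_0,\infty)$. Let $V$ solve
\begin{equation}\label{aux}
V_t=V_{yy}+kV_y+f(V),\qquad V(t,0)=\delta,
\end{equation}
for $t>t_0$, $y>0$, with $V(t_0,\cdot)\equiv\delta$. Comparison with constants and with translates of $V$ shows that $1\le V\le\delta$ and that $V$ is nonincreasing in $t$ and $y$. Hence $V(t,\cdot)\to q_k$ in $C^1_{\rm loc}$ and uniformly.

Since $(k-\beta)V_y\ge0$, we have $v\le V$, with equality at $y=0$. It follows that $\underline k\ge h(k)$ and $\limsup_t\sup_y(v-q_k)\le0$. If $\underline k<\infty$, letting $k\uparrow\underline k$ gives $\underline k\ge h(\underline k)$. Thus $\underline k\ge c$ in all cases. Letting $k\uparrow c$ gives the second assertion.
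\end{proof}

\begin{lemma}\label{Lup}
Suppose that $\beta$ is bounded above, and that either $\kappa\le0$ or $(\mathbf P_\sigma)$ holds for some $\sigma$. Then $\beta(t)\to c$ and $v(t,\cdot)\to q$ locally uniformly.
\end{lemma}

\begin{proof}
If $(\mathbf P_\sigma)$ holds, take $\eta\in(0,1)$ with $v\ge\eta$ for $y\le\sigma t$ and large $t$. Otherwise take $\eta=0$. Let $\bar k=\limsup\beta\in[c,\infty)$. Fix $k>\bar k$ and $R>0$, and then $t_0$ such that $\beta\le k$ and $v\ge\eta$ on $[t_0,\infty)\times[0,R]$.

Let $V$ be the bounded solution of \eqref{aux} on $(0,R)$ with $V(t,R)=\eta$ and $V(t_0,\cdot)=\eta$. It is nondecreasing in $t$ and nonincreasing in $y$, and it converges in $C^1([0,R])$ to a solution $Q_{k,R}$ of \eqref{ode} with values in $[\eta,\delta]$. Since $(k-\beta)V_y\le0$, we have $v\ge V$. Therefore $\bar k\le-Q_{k,R}'(0)/\delta$, and $\liminf_t v\ge Q_{k,R}$ uniformly on $[0,R]$.

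Let $k\downarrow\bar k$ and $R\to\infty$ along a suitable sequence. We obtain a nonincreasing solution $Q\ge\eta$ of \eqref{ode} with $k=\bar k$, such that $Q(0)=\delta$, $Q'(0)\le-\bar k\delta$, and $\liminf_t v\ge Q$ locally uniformly. The case $Q(\infty)=0$ is excluded by $\eta>0$ or by Lemma \ref{Lwave}(i). So $Q=q_{\bar k}$ and $h(\bar k)\ge\bar k$. Hence $\bar k=c$ and $Q=q$, and Lemma \ref{Llow} completes the proof.
\end{proof}

The difference $w=v-q$ satisfies $w(t,0)=0$ and $\beta-c=-w_y(t,0)/\delta$. With $B:=\int_0^1f'(q+sw)\,ds$, it solves
\begin{equation}\label{lin}
\mathcal Pw:=w_t-w_{yy}-\beta w_y-Bw-\frac p\delta\,w_y(t,0)=0 .
\end{equation}
Since $p>0$, Lemma \ref{Ltouch} applies to $\mathcal P$. For a function $\phi(y)$ we have
\begin{equation}\label{Pphi}
\mathcal P(e^{-\gamma t}\phi)=-e^{-\gamma t}\big[(\mathcal L+\gamma)\phi+(\beta-c)\phi'+(B-f'(q))\phi\big].
\end{equation}

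\begin{proposition}\label{Pexp}
Suppose that $(\mathbf P_\sigma)$ holds. Let $0<\sigma_1<\sigma$, or let $\sigma_1=\sigma=\infty$. Let $\gamma\in(0,\gamma_*)$ and $\mu:=\gamma/\sigma_1$ satisfy $\mu^2+c\mu+\gamma<|f'(1)|$. Then
\[
|\beta(t)-c|\le Ce^{-\gamma t},\qquad |w(t,y)|\le Ce^{-\gamma t+\mu y}\quad\text{for } t\ge0,\ 0\le y\le\sigma_1t .
\]
Consequently $g_*:=\int_0^\infty(\beta-c)\,dt$ is finite, and $|g(t)-ct-g_*|\le Ce^{-\gamma t}$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We show that $\beta\to c$, and that $w\to0$ uniformly for $y\le\sigma_1t$.

Take $\eta\in(0,1)$ with $v\ge\eta$ for $y\le\sigma t$ and large $t$. By Lemma \ref{Lspeed}, $\beta$ is bounded, so Lemma \ref{Lup} applies. Let $U$ solve \eqref{RD} with a nontrivial datum $0\le U(0,\cdot)\le\eta$ supported in $[0,1]$. Given $\varepsilon>0$, \eqref{spread} provides $T$ with $U(T,0)\ge1-\varepsilon$.

If $t$ is large and $x=g(t)+y$ with $0\le y\le\sigma_1t$, then $u(t-T,\cdot)\ge\eta$ on $[x,x+1]$. Lemma \ref{Lbasic}(ii), applied to a translate of $U$, gives $v(t,y)\ge1-\varepsilon$. The claim now follows from Lemmas \ref{Llow} and \ref{Lup} and $q(\infty)=1$.

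{\bf Step 2.} We estimate $\beta-c$.

Let $\phi$ be given by Lemma \ref{Leig}(ii). By Step 1 and \eqref{Pphi}, there is $t_0>0$ such that $\mathcal P(e^{-\gamma t}\phi)\ge0$ for $t\ge t_0$, $y\le\sigma_1t$. If $\sigma_1<\infty$, then $e^{-\gamma t}\phi(\sigma_1t)$ has a positive lower bound for $t\ge t_0$. So for large $K$, Lemma \ref{Ltouch} applies to $D=Ke^{-\gamma t}\phi\pm w$ with $\ell(t)=\sigma_1t$. It gives
\[
|w|\le Ke^{-\gamma t}\phi,\qquad |w_y(t,0)|\le K\phi'(0)e^{-\gamma t}.
\]

{\bf Step 3.} We estimate $w$ for large $y$.

Choose $R$ and $\varepsilon>0$, and enlarge $t_0$, so that $\sigma_1t_0>R$ and
\[
\mu^2+\beta\mu+B+\gamma\le-\varepsilon\quad\text{for } t\ge t_0,\ R\le y\le\sigma_1t .
\]
In this region $\Psi=e^{-\gamma t+\mu y}$ satisfies $\Psi_t-\Psi_{yy}-\beta\Psi_y-B\Psi\ge\varepsilon e^{-\gamma t}$. By Step 2, both $w(t,R)$ and the last term in \eqref{lin} are $O(e^{-\gamma t})$. If $\sigma_1<\infty$, then $\Psi=1$ at $y=\sigma_1t$. The maximum principle gives $|w|\le C\Psi$ in the region, and Step 2 covers $y\le R$.
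\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) All far translates of a fixed small bump lie below $u_0$. Hence Lemma \ref{Lbasic}(ii) gives $\liminf_{x\to\infty}u(1,x)>0$, and so $\inf v(1,\cdot)>0$. Constants in $(0,1]$ are lower solutions, so $(\mathbf P_\infty)$ holds. Now apply Proposition \ref{Pexp} with $\mu=0$.

(ii) By Lemma \ref{Ltouch} and the strong maximum principle, $w_y(t,0)>0$ and $w>0$ for $t,y>0$. Also $v\ge\zeta(t)>1$, where $\zeta'=f(\zeta)$ and $\zeta(0)=\inf u_0$. Thus $\liminf_{y\to\infty}w(t,y)>0$ for each $t$.

Fix $\gamma>\gamma_*$. We find $\phi$ with $\phi(0)=0$, $\phi'(0)=1$ and $\mathcal P(e^{-\gamma t}\phi)\le0$ for all $t$ beyond some $t_0>0$.

If $\gamma_*<|f'(1)|$, the function in Lemma \ref{Leig}(iii) has this property on $[0,y_1]$, by \eqref{Pphi} and part (i).

If $\gamma_*=|f'(1)|$, choose $R$ and $t_0>T^0$ such that, for $t\ge t_0$, we have $\beta\ge c/2$ and $B+\gamma\ge0$ on $[R,\infty)$. Let $\rho\ge-c/2$ be continuous, with $\rho=\sqrt L$ on $[0,R]$ and $\rho=-c/2$ on $[R+1,\infty)$. Define $\phi$ by $\phi(0)=0$ and $\phi'=\exp\int_0^y\rho$. Then $\phi$ is bounded, and $\sqrt L\,\phi\le\phi'$ on $[0,R]$. Hence
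\[
\phi''+\beta\phi'+(B+\gamma)\phi=(\rho+\beta)\phi'+(B+\gamma)\phi\ge0\quad\text{on }[0,\infty),
\]
which gives the required inequality.

In either case Lemma \ref{Ltouch} applies to $D=w-\varepsilon e^{-\gamma t}\phi$ for small $\varepsilon>0$. It gives $c-\beta(t)\ge\varepsilon\delta^{-1}e^{-\gamma t}$ for $t\ge t_0$. Since $g(t)-ct-g_*=\int_t^\infty(c-\beta)\,ds$ and $\gamma>\gamma_*$ is arbitrary, this and part (i) prove (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
By Lemma \ref{Lwave}(iii), for large $k$ and $0\le y\le\ell_k$,
\[
\psi_k(y)\le\delta e^{-ky/2}\le\delta-\frac{\delta k}{2+k\ell_k}\,y\le u_0(y).
\]
Corollary \ref{Ctouch} with $W=\psi_k$ shows that $\beta<k$ for all $t$. Lemmas \ref{Lup} and \ref{Lwave}(ii) then give $\beta\to c<c_0$. By Lemma \ref{Lbasic}(ii) and \eqref{spread}, $(\mathbf P_\sigma)$ holds for $0<\sigma<c_0-c$. Fix $\sigma_1<\sigma$ and apply Proposition \ref{Pexp} with a small $\gamma$. We obtain \eqref{conv} with $(\sigma,\gamma)$ replaced by $(\sigma_1/2,\gamma/2)$.
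\end{proof}

\section{Proof of Theorems \ref{T4} and \ref{T3}(ii)}

In this section $\kappa>0$ and $r:=a/\kappa$. Under the hypothesis of Theorem \ref{T4} we fix $C_0\ge a$ such that
\begin{equation}\label{hol}
|f(s)-as|\le C_0s^{1+\nu}\quad\text{for } 0\le s\le1 .
\end{equation}

\subsection{Tails with $I(\omega)=\infty$}

Assume the hypotheses of Theorem \ref{T4}(i). We may suppose that $\omega\le1$.

\begin{lemma}\label{Ltail}
There are $c_1\in(0,1]$ and $x_1>0$ such that
\[
u(t,x)\ge c_1\min\{1,e^{at}\omega(2x)\}\quad\text{for } t\ge0,\ x\ge\max\{x_1,g(t)\}.
\]
\end{lemma}

\begin{proof}
Let $x_0$ be large, so that $a_0:=a-\pi^2/x_0^2\ge a/2$. Let $\zeta'=\zeta(a_0-C_0\zeta^\nu)$ with $\zeta(0)=\omega(2x_0)$. Then $\zeta\le1$, and by \eqref{hol} the function
\[
\zeta(t)\cos\frac{\pi(x-x_0)}{x_0}
\]
is a lower solution of \eqref{RD} for $|x-x_0|<x_0/2$. It starts below $u_0$. So Lemma \ref{Lbasic}(ii) gives $u(t,x_0)\ge\zeta(t)$ whenever $g(t)\le x_0$.

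Solving the equation for $\zeta$, we find $\zeta^{-\nu}\le(e^{a_0t}\omega(2x_0))^{-\nu}+2C_0/a$. For $t\le x_0^2$ we have $e^{a_0t}\ge e^{-\pi^2}e^{at}$. For $t\ge x_0^2$ we have $e^{a_0t}\omega(2x_0)\ge1$, because $\ln\omega(y)=o(y)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
By Lemmas \ref{Lbasic} and \ref{Llow}, for each large $X$ there is a unique time $T(X)>T^0$ at which $g=X$. Put
\[
J(X):=X^2e^{aT(X)}\omega(6X).
\]

{\bf Step 1.} There are $\Lambda_0$ and $X_0\ge x_1$ such that, if $J(X)\ge\Lambda_0$ for some $X\ge X_0$, then $g(t)=O(t)$.

Suppose that $J(X)\ge\Lambda_0$, with $X$ large. Write $s=t-T(X)$ and $S=T(2X)-T(X)$. For $0\le s\le S$ and $0\le y\le1$, Lemma \ref{Ltail} gives
\[
v(t,y)\ge c_1\min\{1,\Lambda_0X^{-2}e^{as}\}.
\]
Applying Lemma \ref{Lspeed} on $[t-\min\{1,s\},t]$, we get
\[
\beta(t)\le C(1+s^{-1/2})(1+\Lambda_0^{-1/2}Xe^{-as/2}).
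\]
Integration over $0<s<S$ yields
\[
X\le C_1(1+S)+C_1\Lambda_0^{-1/2}X,
\]
with $C_1$ independent of $X$ and $\Lambda_0$. Fix $\Lambda_0=4C_1^2$. If $X_0$ is large and $X\ge X_0$, it follows that $T(2X)\ge S\ge X/(4C_1)$. Since $\ln\omega(y)=o(y)$, this implies $J(2X)\ge\Lambda_0$ after enlarging $X_0$. By induction, $T(2^{n+1}X)\ge2^nX/(4C_1)$ for all $n\ge0$. Hence $g(t)\le16C_1t$ for large $t$.

{\bf Step 2.} We have $J(X)\ge\Lambda_0$ for some $X\ge X_0$.

Suppose instead that $J<\Lambda_0$ on $[X_0,\infty)$. Put
\[
m=1+\frac2\kappa,\qquad \varepsilon=\min\Big\{\frac{c_1}\delta,\frac\kappa{2\Lambda_0}\Big\},\qquad \Omega(k)=\frac1k\int_k^{2k}\omega(6ms)\,ds .
\]
Then $\omega(12mk)\le\Omega(k)\le\omega(6mk)$ and $|k\Omega'(k)|\le2\omega(6mk)$. Let $t_0=T(X_0)$, let $k_0\ge\max\{4,X_0+2,\sqrt{\Lambda_0}\}$, and let $k$ solve
\[
k'=(\kappa-\theta)k,\qquad \theta=\varepsilon e^{at}k^2\Omega(k)-2k^{-1/2},\qquad k(t_0)=k_0 .
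\]
Let $[t_0,t_1)$ be the maximal interval on which $k$ exists and $g+1<mk$. On this interval $T(mk(t))>t$, so
\[
e^{at}k^2\omega(6mk)\le J(mk)<\Lambda_0 .
\]
It follows that $\kappa/2\le k'/k\le\kappa+1$, that $e^{at}\Omega(k)\le1$, and that $|\theta|+|\theta'|\le\Lambda$ with $\Lambda$ independent of $k_0$. With $\ell$ as in \eqref{W}, we have $g+\ell<mk$. So Lemma \ref{Ltail} gives
\[
v(t,\ell(t))\ge c_1e^{at}\Omega(k)\ge\delta k^{-2}(\theta+2k^{-1/2}).
\]
Fix $k_0$ so large that Corollary \ref{Clayer} applies. Then $\beta<k\le2k'/\kappa$, and
\[
g+1\le X_0+1+2k/\kappa\le mk-1\quad\text{on }[t_0,t_1).
\]
Hence $t_1=\infty$.

The positive function $K=k^re^{-at}$ satisfies
\[
K'=-r\theta K=-r\varepsilon k^{2+r}\Omega(k)+2rk^{-1/2}K .
\]
Since $k^{-1/2}$ is integrable in $t$, $K$ is bounded, and therefore $\int_{t_0}^\infty k^{2+r}\Omega(k)\,dt<\infty$. As $0<k'\le(\kappa+1)k$, we obtain $\int_{k_0}^\infty k^{1+r}\omega(12mk)\,dk<\infty$. This contradicts $I(\omega)=\infty$.

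{\bf Step 3.} We complete the proof.

By Steps 1 and 2, $g(t)=O(t)$. Lemma \ref{Ltail} and $\ln\omega(y)=o(y)$ then show that $(\mathbf P_\sigma)$ holds for every finite $\sigma$. Given $\sigma<\infty$ and $\gamma<\gamma_*$, choose $\gamma_1\in(\gamma,\gamma_*)$. Proposition \ref{Pexp} applies with exponent $\gamma_1$ for all large $\sigma_1$. Taking $\sigma_1$ so large that $\gamma_1(1-\sigma/\sigma_1)\ge\gamma$, we obtain \eqref{conv}.
\end{proof}

\subsection{Tails with $I(\omega)<\infty$}

\begin{proof}[Proof of Theorems \ref{T4}(ii) and \ref{T3}(ii)]
In view of \eqref{univ}, only the lower bound for $g'$ and the decay of $u$ remain to be proved. We allow $\omega\equiv0$, which gives Theorem \ref{T3}(ii). In that case the functions $\zeta$ and $b$ below vanish, and \eqref{hol} is not needed.

By \eqref{hol}, $1/f(s)\ge1/(as)-Cs^{\nu-1}$ on $(0,1)$. Separating variables, we find that the solutions of $\zeta'=f(\zeta)$ with $0\le\zeta(0)<1$ satisfy
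\begin{equation}\label{flow}
\zeta(t)\le C_2\,\zeta(0)e^{at}.
\end{equation}

{\bf Step 1.} We choose the speed of the barrier.

Let $k_0$ be large and $0<\varepsilon\le k_0^{-3}$, and put $k_*=2k_0$. Let $\omega_\varepsilon=\min\{\varepsilon,\omega\}$, extended by $\omega_\varepsilon(0)$ to negative arguments. Define
\begin{gather*}
K(t)=k_0e^{\kappa t},\qquad X(t)=\frac{K(t)-k_0}{4\kappa},\\
b(t)=K(t)^2e^{at}\omega_\varepsilon(X(t)),\qquad \bar b(t)=\int_{t-1}^tb(s)\,ds .
\end{gather*}
Use $K$ as the variable of integration. Since $I(\omega)<\infty$, dominated convergence gives $\int_{-1}^\infty b\,dt\to0$ as $\varepsilon\to0$, for fixed $k_0$. Since $\omega_\varepsilon$ is nonincreasing, $b\le e^{2\kappa+a}\bar b$. Hence $\bar b$ and $\bar b'$ tend to zero uniformly on $[0,\infty)$, and $\int_0^\infty\bar b\,dt\to0$. Set
\[
\theta=4K^{-1/4}+C_2e^{2\kappa+a}\,\bar b,\qquad k(t)=K(t)\exp\Big(-\int_0^t\theta\Big).
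\]
Taking first $k_0$ large and then $\varepsilon$ small, we can arrange that, for $t\ge0$,
\[
\theta+|\theta'|\le\min\{1,\kappa\},\qquad \int_0^\infty\theta\le\ln2,\qquad \varepsilon e^{(L+1)t-X(t)}\le K(t)^{-4}.
\]
Then $K/2\le k\le K$, $0\le k'\le\kappa k$, and Lemma \ref{Llayer} applies with $\Lambda=1$.

{\bf Step 2.} If $\beta\ge k$ on $[0,\tau]$, then
\begin{equation}\label{far}
v(\tau,y)\le C_2\,b(\tau)K(\tau)^{-2}+\delta e^{-0.9k(\tau)y}+2k(\tau)^{-4}\quad\text{for } y\ge0 .
\end{equation}

Put $\Theta=\delta e^{-0.9ky}+k^{-4}e^{-y}$. For $t\le\tau$,
\[
\begin{aligned}
\Theta_t-\Theta_{yy}-\beta\Theta_y-L\Theta\ge{}&\delta e^{-0.9ky}(0.09k^2-L-\kappa ky)\\
&+k^{-4}e^{-y}(k-1-L-4\kappa).
\end{aligned}
\]
The right side is nonnegative if $k_0$ is large. Indeed, both brackets are positive for $y\le1$, while $\delta\kappa kye^{-0.9ky}\le k^{-4}e^{-y}$ for $y\ge1$.

Let $\zeta'=f(\zeta)$ with $\zeta(0)=\omega_\varepsilon(X(\tau))$. Since $0\le v\le\delta$, the difference $v-\zeta$ solves a linear equation with drift $\beta$ whose zero order coefficient is at most $L$. The function
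\[
\Theta(t,y)+\varepsilon e^{(L+1)t+X(\tau)-g(t)-y}
\]
is a positive upper solution of this equation. It dominates $v-\zeta$ at $y=0$, and also at $t=0$ by the assumption on $u_0$. Hence it dominates $v-\zeta$ for $t\le\tau$. Finally $g(\tau)\ge\frac12\int_0^\tau K=2X(\tau)$, so \eqref{far} follows from \eqref{flow} and Step 1.

{\bf Step 3.} We show that $\beta>k$ for all $t\ge0$.

Let $W^+$ and $\ell$ be given by \eqref{W}. By Lemma \ref{Llayer}, on $[0,\ell(0)]$ we have $W^+(0,y)\ge\delta e^{-2k_0y}$ and $W^+(0,y)\ge\delta k_0^{-2}\theta(0)\ge\varepsilon$. So $W^+(0,\cdot)\ge u_0$ there. Also $\beta(0)\ge2k_0>k(0)$.

Suppose that $t_1$ is the first time at which $\beta=k$. For $\tau\le t_1$, \eqref{far} and $K/2\le k\le K$ give
\[
v(\tau,\ell(\tau))\le k^{-2}\big[C_2b+3\delta k^{-1/4}\big]\le\delta k^{-2}\theta\le W^+(\tau,\ell(\tau)).
\]
Corollary \ref{Ctouch} now yields $\beta(t_1)>k(t_1)$, a contradiction.

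Thus $\beta>\frac12k_0e^{\kappa t}$ for all $t\ge0$, and \eqref{far} holds for every $\tau$. Since $b$ is bounded, \eqref{acc} follows.
\end{proof}

\section{Proof of the ODE lemmas in Subsection 3.2}

\subsection{Proof of Lemma \ref{Leig}}

(i) The function $P=e^{cy}p$ satisfies $P(0)=c\delta$ and $P'=e^{cy}f(q)<0$. At the saddle point $(1,0)$ we have
\[
\frac p{q-1}\to\frac{c+\sqrt{c^2+4|f'(1)|}}2>c\quad\text{as } y\to\infty .
\]
Hence $P,P'\to0$ as $y\to\infty$. Since $p''+cp'+f'(q)p=0$, equation \eqref{phig} with $\gamma=0$ gives
\begin{equation}\label{wr}
e^{cy}(p\phi_0'-p'\phi_0)=c\delta-\frac1\delta\int_0^yPp\ \ge\ c\delta-c(\delta-1)=c .
\end{equation}
So $\phi_0/p$ is increasing, and $\phi_0>0$ in $(0,\infty)$. The left side of \eqref{wr} equals $P(\phi_0'+c\phi_0)-P'\phi_0$. If $\phi_0$ were bounded, then $\phi_0'$ would be bounded too, and this expression would tend to $0$. Hence $\phi_0$ is unbounded.

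We can therefore choose $R$ such that $\phi_0(R)>1$, $\phi_0'(R)>0$, and
\[
f'(q)+\tfrac12|f'(1)|+p/\delta<0\quad\text{on }[R,\infty).
\]
For small $\gamma>0$, continuous dependence gives $\phi_\gamma>0$ on $(0,R]$, $\phi_\gamma(R)>1$ and $\phi_\gamma'(R)>0$. At a first zero of $\phi_\gamma'$ beyond $R$ we would have
\[
\phi_\gamma''=-(f'(q)+\gamma)\phi_\gamma-p/\delta>0,
\]
which is impossible. So $\phi_\gamma>0$ in $(0,\infty)$, and $\gamma_*>0$.

Now suppose that $f'\le f'(1)$ on $[1,\delta]$, and take $\gamma=|f'(1)|$. As long as $\phi_\gamma\ge0$, integration of \eqref{phig} gives $\phi_\gamma'+c\phi_\gamma\ge1-\delta^{-1}\int_0^yp\ge1/\delta$. So $\phi_\gamma$ has no positive zero.

(ii) Choose $\gamma'>\gamma$ with $\phi_{\gamma'}>0$ in $(0,\infty)$. Let $\chi\in C^2$ satisfy $\chi(0)=\chi'(0)=0$, $\chi''(0)=-1$, and $\chi=e^{\mu y}$ for $y\ge1$. Then $e^{-\mu y}(\mathcal L+\gamma)\chi$ is below a negative constant near $y=0$ and for large $y$. On the remaining compact interval $\phi_{\gamma'}$ has a positive minimum. Hence, for small $\varepsilon_1>0$, the function $\phi=\phi_{\gamma'}+\varepsilon_1\chi$ satisfies
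\[
(\mathcal L+\gamma)\phi=-(\gamma'-\gamma)\phi_{\gamma'}+\varepsilon_1(\mathcal L+\gamma)\chi\le-\varepsilon_2(\phi_{\gamma'}+e^{\mu y})
\]
and $\phi\ge\varepsilon_2\min\{y,1\}e^{\mu y}$, for some $\varepsilon_2>0$. The function $\phi_{\gamma'}$ is a nonnegative solution of a linear equation with bounded coefficients and bounded right side. So the Harnack inequality and interior estimates give $|\phi_{\gamma'}'|\le C(\phi_{\gamma'}+1)$. Thus $\phi+|\phi'|\le C(\phi_{\gamma'}+e^{\mu y})$, and (ii) follows.

(iii) Choose $\gamma'$ with $\gamma_*<\gamma'<\min\{\gamma,|f'(1)|\}$. Then $\phi_{\gamma'}$ has a first positive zero $y_1$. Let $\chi\in C^2([0,y_1])$ satisfy $\chi=\chi'=0$ and $\chi''=-1$ at both end points. Then $(\mathcal L+\gamma)\chi<0$ near the end points. For small $\varepsilon_1>0$, the function $\phi=\phi_{\gamma'}-\varepsilon_1\chi$ therefore satisfies
\[
(\mathcal L+\gamma)\phi=(\gamma-\gamma')\phi_{\gamma'}-\varepsilon_1(\mathcal L+\gamma)\chi>0\quad\text{on }[0,y_1].\qed
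\]

\subsection{Proof of Lemma \ref{Lwave}}

Put $F(s)=\int_0^sf(\xi)\xi^{-1}d\xi$. Then $F(\delta)=-\kappa\delta\ge0$, and $|F(s)|\le Ls$ on $[0,\delta]$. Along a positive solution of \eqref{ode}, direct differentiation shows that
\begin{equation}\label{H}
H:=\frac{(Q')^2}Q-k^2Q+2F(Q)\quad\text{satisfies}\quad H'=-Q'\Big(k+\frac{Q'}Q\Big)^2 .
\end{equation}
So $H$ is nondecreasing while $Q'\le0$. Moreover, for $0<Q\le\delta$,
\begin{equation}\label{H2}
(Q')^2\ge HQ+(k^2-2L)Q^2 .
\end{equation}
In particular, $H$ cannot take a positive value along a positive nonincreasing solution with $Q(\infty)=0$. Otherwise \eqref{H2} would keep $(\sqrt Q)'$ below a negative constant for large $y$.

If $Q(0)=\delta$ and $Q'(0)\le-k\delta<0$, then $H(0)\ge2F(\delta)\ge0$. Near $y=0$ we have $Q'<0$ and $(Q'+kQ)'=-f(Q)>0$. So $H>0$ for small $y>0$.

(i) A solution as in the statement is positive, by uniqueness for the ODE. It is therefore excluded by the two observations above.

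(ii) The second observation, applied to $q$, gives $2F(1)-c^2=H(\infty)>0$. If $c\ge c_0$, there is a decreasing front from $1$ to $0$ with speed $c$. Along it $H(-\infty)=2F(1)-c^2>0$, which contradicts the first observation.

(iii) Let $k^2\ge8L$ and $\psi=\psi_k$. As long as $\psi>0$ and $\psi'<0$, we have $H\ge0$, and \eqref{H2} gives
\[
(\psi')^2\ge H\psi+k^2\psi^2/4 .
\]
Hence $\psi'\le-k\psi/2$ as long as $\psi>0$. While $\psi\ge1$, the function $\psi'+k\psi$ increases from $0$, so $|\psi'|\le k\psi$. Thus, at the level $\psi=s\in[1,\delta]$,
\[
\psi'+k\psi=\int_s^\delta\frac{|f(\psi)|}{|\psi'|}\,d\psi\ge\frac{F(s)-F(\delta)}k .
\]
By \eqref{H}, once $\psi\le1$ we have $H\ge c_2k^{-2}$, where $c_2=\int_1^\delta[F(s)-F(\delta)]^2s^{-2}ds>0$. Consequently $\psi$ reaches $0$ at a point
\[
\ell_k\le\int_{k^{-4}}^\delta\frac{2\,ds}{ks}+\int_0^{k^{-4}}\frac{k\,ds}{\sqrt{c_2s}}=O(k^{-1}\ln k).\qed
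\]

\end{document}
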